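\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\bowtie$}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\clos}{\operatorname{clos}}
\title{Sturm global attractors with three noses:\\
A direct proof of reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider the global attractors of $u_t=u_{xx}+f(x,u,u_x)$, with Neumann boundary conditions, whose equilibria form a primitive meander with three noses. Fiedler and Rocha showed that these attractors are balls, indexed by two integers $r,q\geq1$, and that their connection graphs are time reversible on the boundary sphere. Their proof is a double recursion on $r$ and $q$.

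\smallskip\noindent
We give a short direct proof, for all $r$ and $q$. The equilibria fill a rectangular array. The row and column numbers are zero numbers, up to a boundary term, so they cannot increase along heteroclinic orbits. Equilibria of adjacent Morse index turn out to be connected exactly if they share a row or a column. A half turn of the array then reverses time.
\end{abstract}

\section{Introduction}\label{Intro}

Consider the scalar parabolic equation
\begin{equation}\label{PDE}
u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,
\end{equation}
with $u_x=0$ at $x=0,1$. Throughout, $f\in C^2$ is dissipative and all equilibria are hyperbolic. The semiflow is gradient-like \cite{ze68}. Its \emph{Sturm global attractor} $\mathcal A$ is the union of the unstable manifolds $W^u(v)$ of finitely many equilibria $v$. We write $v\leadsto w$ if a heteroclinic orbit runs from $v$ to $w$.

The equilibria are the points where a shooting curve, the \emph{meander}, crosses an axis. The meander determines the relation $\leadsto$ by an algorithm \cite{furo91,firo96,wo02}. That algorithm involves the zero numbers of all pairs of equilibria, and a blocking test for all triples. For an infinite family of meanders, the problem is to find its output in closed form.

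Meanders with two innermost arcs, or \emph{noses}, give the Chafee-Infante attractors \cite{chin74,he85}. Fiedler and Rocha \cite{one} took up the case of three noses. They found a family $\mathcal A_{rq}$ of balls of dimension $r+q$, with a connection graph which is time reversible on the boundary sphere. The results are stated in \cite{one} for general $r,q$, and are proved there for $r=1$. The induction on $q$ suspends the meander, inserts a nose, and examines which connections are destroyed or created. The sequel \cite{two} completes the proof by a double recursion on $r$ and $q$. It describes the graph as a lattice of Chafee-Infante graphs. We know of no other proof.

Here we prove all five theorems of \cite[section 5]{one}, for all parameters, without passing from one meander to a larger one. The main observation is that the two lattice coordinates are discrete Lyapunov functions. Each counts the intersections with one fixed equilibrium, corrected by a sign at the boundary. This leaves only one type of unwanted connection, which parity excludes. The wanted connections are all obtained by one argument inside a single row.

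From \cite{two} we adopt the labels $A^j_k,B^j_k$ and the auxiliary vertex $\star$. The permutations, the Morse indices, the lattice, and its reversor are all found there as well. Our contribution is the proof. It uses no result of \cite{one,two}, only the general theory which both papers also take as their starting point.

\section{Background and outline}\label{Back}

A \emph{dissipative meander} is a simple curve, made of upper and lower half-circle arcs in alternation, through all vertices $1,\dots,N$ of the horizontal axis. It starts at $1$ with an upper arc and ends at $N$ with a lower arc. Let $h_0$ enumerate the vertices along the curve, and $h_1$ along the axis. The associated permutation is $\sigma=h_0^{-1}h_1$. The \emph{Morse numbers} $i$ are defined by $i=0$ at the first vertex and by the rule
\begin{equation}\label{turn}
i(\text{right end})-i(\text{left end})=
\begin{cases}
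+1&\text{on an upper arc},\\
-1&\text{on a lower arc}.
\end{cases}
\end{equation}
The meander is called \emph{Morse}, or \emph{Sturm}, if no Morse number is negative.

Let $z(\varphi)$ denote the number of strict sign changes of $\varphi$ on $[0,1]$. The difference of two distinct equilibria has only simple zeros, and none at $x=0,1$. We use five general facts.

\textbf{Realization} \cite{furo91,firo99}. The Sturm meanders are exactly the shooting meanders of equations \eqref{PDE}. The vertices are the equilibria, $h_\iota$ orders them by their values at $x=\iota\in\{0,1\}$, and $i(v)=\dim W^u(v)$ is the Morse index. The last vertex has $i=0$.

\textbf{Zero numbers} \cite{ro91,firo96}; see also \cite[section 2]{rofi}. Let $v,v'$ be neighbors in the order $h_\iota$. Then
\begin{equation}\label{nb}
|i(v')-i(v)|=1,\qquad z(v'-v)=\min\{i(v),i(v')\}.
\end{equation}
Any third equilibrium $w$ satisfies
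\begin{equation}\label{step}
z(v'-w)-z(v-w)=
\begin{cases}
i(v')-i(v)&\text{if $w$ is between $v,v'$ at $x=1-\iota$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
For $\iota=0$ this is the usual recursion along the meander. The substitution $x\mapsto1-x$ gives the case $\iota=1$.

\textbf{Dropping} \cite{ma82,brfi86,an88}. If $v\leadsto w$, then
\begin{equation}\label{zi}
i(w)\leq z(v-w)<i(v).
\end{equation}
Moreover, any third equilibrium $e$ satisfies
\begin{equation}\label{drop}
z(v-e)\geq z(w-e),\quad\text{strictly if $e$ is between $v,w$ at $x=1$}.
\end{equation}
Indeed, $z(u(t,\cdot)-e)$ is nonincreasing along the orbit $u$. It drops whenever $u(t,1)=e(1)$, since the Neumann condition makes this a multiple zero.

\textbf{Existence of connections} \cite{firo96}, \cite[theorem 2.1]{wo02}. Let $i(v)>i(w)$. Then $v\leadsto w$, unless some equilibrium $e$ strictly between $v$ and $w$ at $x=1$ satisfies the \emph{blocking} condition
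\begin{equation}\label{block}
z(e-v)=z(e-w)=z(v-w).
\end{equation}

\textbf{Global structure.} The \emph{connection graph} $\mathcal C$ has the equilibria as vertices. Its directed edges are the pairs $v\leadsto w$ with $i(v)=i(w)+1$. For arbitrary $v\neq w$, we have $v\leadsto w$ if and only if a directed path in $\mathcal C$ leads from $v$ to $w$. In that case $W^u(w)\subset\clos W^u(v)$. See \cite{he85,an86,firo96}. If $\mathcal A=\clos W^u(\mathcal O)$ for some equilibrium $\mathcal O$, then $\mathcal A$ is a closed ball of dimension $i(\mathcal O)$, with boundary sphere $\mathcal A\setminus W^u(\mathcal O)$; see \cite{firo15}. It is called a \emph{Sturm ball}.

Section \ref{Res} states the results. Section \ref{Nonmorse} discards the configurations which are not Sturm. In section \ref{Rows} we arrange the equilibria in rows and columns. Section \ref{Conn} determines the connection graph and proves reversibility. We close with a brief discussion.

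\section{Three noses: main results}\label{Res}

Let $p,q\geq1$ and $N=2(p+q)+1$. The configuration $\mathcal M_{pq}$ consists of three nests of arcs. Their endpoints $a,b$ are given by
\begin{equation}\label{nests}
\begin{aligned}
&\text{upper $p$-nest:}&a+b&=2p+1,\quad&&1\leq a,b\leq2p;\\
&\text{upper $q$-nest:}&a+b&=2p+N,&&2p+1\leq a,b\leq N-1;\\
&\text{lower rainbow:}\quad&a+b&=N+2,&&2\leq a,b\leq N.
\end{aligned}
\end{equation}
The following are theorems 5.1, 5.2, 5.5, 5.7, and 5.9 of \cite{one}, in the arXiv numbering.

\begin{thm}\label{nonmorse}
Let $p,q\geq1$.
\begin{enumerate}[(i)]
\item $\mathcal M_{pq}$ is a dissipative meander if and only if $\gcd(p-1,q+1)=1$. This forces $p\geq2$.
\item Such a meander is not Morse unless $q+1$ divides $p$.
\end{enumerate}
\end{thm}

In the other four theorems, $p=r(q+1)$ with arbitrary $r,q\geq1$.

\begin{thm}\label{count}
The meander $\mathcal M_{r(q+1),q}$ is Sturm. Its Morse numbers range from $0$ to $r+q$, with multiplicities
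\begin{equation}\label{m}
m_{rq}(i)=
\begin{cases}
3+2i,&0\leq i<\min\{r,q\},\\
2+2\min\{r,q\},&\min\{r,q\}\leq i<\max\{r,q\},\\
2(r+q)+1-2i,&\max\{r,q\}\leq i\leq r+q.
\end{cases}
\end{equation}
\end{thm}

These are the \emph{primitive} 3-nose meanders. Let $\sigma_{rq}$ denote their permutations. Let $\mathcal A_{rq}$ and $\mathcal C_{rq}$ be the attractor and the connection graph of any realization \eqref{PDE}, and let $\mathcal O$ be the unique equilibrium of index $r+q$. Put $\kappa(n):=N+1-n$.

\begin{thm}\label{swap}
The permutations $\sigma_{rq}$ and $\sigma_{qr}$ are related by the trivial equivalence $u(x)\mapsto-u(1-x)$. That is,
\begin{equation}\label{rqqr}
\sigma_{qr}=\kappa\,\sigma_{rq}^{-1}\,\kappa.
\end{equation}
\end{thm}

\begin{thm}\label{ball}
$\mathcal A_{rq}=\clos W^u(\mathcal O)$ is a Sturm ball of dimension $r+q$.
\end{thm}

\begin{thm}\label{rev}
The graph $\mathcal C_{rq}$ is reversible on the boundary sphere of $\mathcal A_{rq}$. That is, some involution $\mathcal R$ of the equilibria other than $\mathcal O$ satisfies $i(\mathcal Rv)=r+q-1-i(v)$ and
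\begin{equation}\label{revrel}
v\leadsto w\quad\Longleftrightarrow\quad\mathcal Rw\leadsto\mathcal Rv.
\end{equation}
\end{thm}

\section{Non-Morse meanders}\label{Nonmorse}

This section proves theorem \ref{nonmorse}. The later sections do not depend on it.

Claim (i) is a known count of components \cite{fica}. We include the standard argument by rotation. Start at an odd vertex $2m+1$, $0\leq m<p+q$, and follow its upper arc and the next lower arc. By \eqref{nests} we arrive at $2m'+1$, where $m'=m+q+1$ for $m<p$, and $m'=m+1-p$ for $m\geq p$. In both cases
\[
m'\equiv m+q+1\pmod{p+q}.
\]
The vertices $1$ and $N$ are the only loose ends, so identifying them does not change the number of components. The components then correspond to the orbits of this rotation. Their number is $\gcd(p+q,q+1)=\gcd(p-1,q+1)$. This proves (i).

For (ii), put $Q:=q+1$ and write $p=rQ+s$ with $r\geq0$ and $1\leq s\leq q$. Suppose $\mathcal M_{pq}$ is Sturm. As in \cite[section 6]{one}, we look at the vertex $N-1$. It has index $1$, by $i(N)=0$ and \eqref{nb}. Now define
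\[
a_t:=2tQ+2s+1,\qquad b_t:=2(r+1-t)Q,\qquad0\leq t\leq r.
\]
All these numbers are at least $2$. Moreover $b_t+a_t=N+2$, and $a_t+b_{t+1}=2p+1$ for $t<r$. Hence $b_0,a_0,b_1,\dots,b_r,a_r$ is a path of $2r+1$ arcs, alternately lower and upper.

By \eqref{turn}, the index rises along the arc with ends $a_t,b_{t'}$ of this path exactly if $a_t<b_{t'}$. Since $0<2s+1<2Q$, this means $t+t'\leq r$. Along the path, $t+t'$ runs through $0,1,\dots,2r$. So the index rises $r+1$ times and falls $r$ times. It rises once more along the upper arc from $a_r=2p+1$ to $N-1$. Therefore $1=i(N-1)=i(b_0)+2\geq2$, a contradiction. \qed

\section{Rows and columns}\label{Rows}

From now on $p=r(q+1)$, so that $N+1=2(r+1)(q+1)$.

\subsection{The two boundary orders}

We use the $N+1$ labels $L^j_k$, with tag $L\in\{A,B\}$, \emph{row} $0\leq j\leq r$, and \emph{column} $0\leq k\leq q$. For $v=L^j_k$ we write $j(v)=j$ and $k(v)=k$. Spell out rows and columns as the words
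\[
X^j:=A^j_0\dots A^j_q\,B^j_q\dots B^j_0\,,\qquad
Y_k:=A^0_k\dots A^r_k\,B^r_k\dots B^0_k\,.
\]
A bar reverses a word. We label the positions $1,\dots,N+1$ of the axis by
\begin{equation}\label{h1}
h_1:\qquad X^1\,X^3\,X^5\ \cdots\ \overline{X^4}\ \overline{X^2}\ \overline{X^0}.
\end{equation}
That is, all odd rows come first, in ascending order. All even rows follow, reversed and in descending order. The last label $\star:=A^0_0$ is not a vertex, and is omitted when we speak of vertices or equilibria. See fig.~\ref{fig}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.78]
\draw[gray] (0.3,0)--(18.7,0);
\foreach \m/\n in {1/12,2/11,3/10,4/9,5/8,6/7,13/16,14/15}
 \draw (\m,0) arc[start angle=180,end angle=0,
   x radius={(\n-\m)/2},y radius={0.55+(\n-\m)/6}];
\foreach \m in {2,...,9}
 \draw (\m,0) arc[start angle=180,end angle=360,
   x radius={9.5-\m},y radius={0.55+(9.5-\m)/3}];
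\draw[dashed] (1,0) arc[start angle=180,end angle=360,
   x radius=8.5,y radius=3.38];
\foreach \lab [count=\n] in {A^1_0,A^1_1,A^1_2,B^1_2,B^1_1,B^1_0,
 B^2_0,B^2_1,B^2_2,A^2_2,A^2_1,A^2_0,B^0_0,B^0_1,B^0_2,A^0_2,A^0_1,\star}
 \node[fill=white,inner sep=1pt] at (\n,0) {\footnotesize$\lab$};
\end{tikzpicture}
\caption{\emph{The labels \eqref{h1} for $r=q=2$. The dashed arc is auxiliary. Only the arcs of the upper right nest join different columns.}}
\label{fig}
\end{figure}

\begin{lem}\label{orders}
The arcs of $\mathcal M_{r(q+1),q}$ are the pairs
\begin{align}
&(L^j_k,L^{j+1}_k)\ \text{ for }0\leq j<r,&&(A^r_k,B^r_k),\label{colarcs}\\
&(B^0_k,A^0_{k+2})\ \text{ for }0\leq k\leq q-2,&&(B^0_{q-1},B^0_q),\label{qarcs}
\end{align}
except for $(\star,A^1_0)$. In \eqref{colarcs}, both tags and all columns occur. The order along the curve is
\begin{equation}\label{h0}
h_0:\qquad Y_0\,Y_2\,Y_4\ \cdots\ \overline{Y_5}\ \overline{Y_3}\ \overline{Y_1},
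\end{equation}
and the Morse numbers are
\begin{equation}\label{index}
i(A^j_k)=j+k-1,\qquad i(B^j_k)=j+k.
\end{equation}
\end{lem}

\begin{proof}
A nest pairs the word which it spans with the reverse of that word, letter by letter. After adding the arc $(\star,A^1_0)$, the lower rainbow spans all of \eqref{h1}. The reverse word is $X^0X^2\cdots\overline{X^3}\ \overline{X^1}$. So the lower arcs are $(L^j_k,L^{j+1}_k)$ for even $j<r$, and $(A^r_k,B^r_k)$ if $r$ is even. In each of these pairs, the second entry is the left end.

The $p$-nest spans the first $r$ blocks of \eqref{h1}, with reverse word $X^2X^4\cdots\overline{X^3}\ \overline{X^1}$. It gives $(L^j_k,L^{j+1}_k)$ for odd $j<r$, and $(A^r_k,B^r_k)$ if $r$ is odd. The $q$-nest spans the first $2q$ letters of $\overline{X^0}$, and gives \eqref{qarcs}. On all these upper arcs, the second entry is the right end.

By \eqref{turn}, the Morse number therefore increases by one from the first to the second entry of every pair. The values \eqref{index} do the same, and they vanish at the first vertex $A^1_0$. This proves \eqref{index}.

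Finally, the arcs \eqref{colarcs} join each column into the path $Y_k$, from $A^0_k$ to $B^0_k$. The arcs $(B^0_k,A^0_{k+2})$ join these paths into $Y_0Y_2\cdots$ and $Y_1Y_3\cdots$. The arc $(B^0_{q-1},B^0_q)$ joins the two final vertices. This proves \eqref{h0}.
\end{proof}

In \eqref{h1}, an odd row precedes all higher rows, and an even row follows them. In \eqref{h0}, an even column precedes all higher columns, and an odd column follows them. Thus
\begin{align}
\sign\,(v-w)(1)&=(-1)^{j(w)+1}&&\text{if }j(v)>j(w),\label{sign1}\\
\sign\,(v-w)(0)&=(-1)^{k(w)}&&\text{if }k(v)>k(w).\label{sign0}
\end{align}
By the orientation of $Y_k$ in \eqref{h0}, the equality in \eqref{sign0} also holds for $v=B^j_k$, $w=A^j_k$.

\subsection{Proof of theorem \ref{count}}

The only negative value in \eqref{index} belongs to $\star$, so the meander is Sturm. For $0\leq n\leq r+q+1$, the number of pairs $(j,k)$ with $j+k=n$ is
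\[
c(n)=1+\min\{n,\,r,\,q,\,r+q-n\}.
\]
By \eqref{index}, $m_{rq}(i)=c(i)+c(i+1)$. This is \eqref{m}. Note $\mathcal O=B^r_q$. \qed

\subsection{Proof of theorem \ref{swap}}

Let $h'_0,h'_1$ be the orders for the parameters $(q,r)$, and let $\tau(L^j_k):=L^k_j$. Reading \eqref{h1} backwards and applying $\tau$ produces the word \eqref{h0} for $(q,r)$. In the same way, \eqref{h0} produces \eqref{h1}. Hence
\begin{equation}\label{tau}
h'_0=\tau h_1\kappa,\qquad h'_1=\tau h_0\kappa,
\end{equation}
and $\sigma_{qr}=(h'_0)^{-1}h'_1=\kappa h_1^{-1}h_0\kappa$. This is \eqref{rqqr}. \qed

The substitution $u(x)\mapsto-u(1-x)$ interchanges and reverses the two boundary orders. By \eqref{tau}, it turns any realization of $\sigma_{rq}$ into one of $\sigma_{qr}$, and sends the equilibrium $L^j_k$ to $L^k_j$. It preserves Morse indices and heteroclinic orbits. We call this \emph{transposition}. It allows us to interchange rows and columns below.

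\section{The connection graphs $\mathcal C_{rq}$}\label{Conn}

The Chafee-Infante lattice of \cite{two} can be stated as follows.

\begin{thm}\label{graph}
Let $v,w\in\mathcal A_{rq}$ be equilibria with $i(v)=i(w)+1$. Then $v\leadsto w$ if and only if $v$ and $w$ share a row or a column.
\end{thm}

We need one lemma for each direction.

\begin{lem}\label{mono}
If $v\leadsto w$, then $k(v)\geq k(w)$ and $j(v)\geq j(w)$.
\end{lem}

\begin{proof}
By transposition it suffices to treat $k$. Let $P:=B^0_q$, so that $i(P)=k(P)=q$. We claim that every equilibrium $v\neq P$ satisfies
\begin{equation}\label{key}
k(v)=z(v-P)+\chi(v),\qquad
\chi(v):=\begin{cases}1&\text{if }v(1)>P(1),\\0&\text{if }v(1)<P(1).\end{cases}
\end{equation}
By \eqref{h1}, $\chi=1$ exactly at the vertices $A^0_k$. By \eqref{nb}, the claim holds at the two neighbors $B^0_{q-1}$ and $B^1_q$ of $P$ on the curve. It remains to compare the increments of both sides along the arcs which do not end at $P$. Lemma \ref{orders} and \eqref{step}, with $\iota=0$, give
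\[
\begin{array}{l|ccc}
\text{arc}&k&z(\,\cdot-P)&\chi\\ \hline
(A^0_k,A^1_k)&0&+1&-1\\[2pt]
(B^0_k,A^0_{k+2})&+2&+1&+1\\[2pt]
\text{any other}&0&0&0
\end{array}
\]
Indeed, arcs of the first two types have $P$ between their ends, and raise the index by one. Any other arc stays in one column, with both ends to the left of $P$. This proves \eqref{key}.

Now let $v\leadsto w$, with $v,w\neq P$. By \eqref{drop}, $z(\,\cdot-P)$ does not increase from $v$ to $w$, and it decreases if $\chi$ changes. So \eqref{key} gives $k(v)\geq k(w)$. If $v=P$, then $k(v)=q$ is maximal anyway. If $w=P$, then $k(v)\geq z(v-P)\geq i(P)=k(w)$, by \eqref{key} and \eqref{zi}.
\end{proof}

\begin{lem}\label{row}
Distinct equilibria $v,w$ in the same row satisfy $z(v-w)=\min\{i(v),i(w)\}$.
\end{lem}

\begin{proof}
List the row by taking letters alternately from the two ends of $X^j$:
\[
A^j_0,\ B^j_0,\ A^j_1,\ B^j_1,\ \dots,\ A^j_q,\ B^j_q.
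\]
The index is nondecreasing along this list. We may assume that $v$ belongs to the set $I$ of entries after $w$. At $x=1$, the set $I$ consists of consecutive vertices, one of which is a neighbor of $w$. At $x=0$, all of $I$ lies on one side of $w$, by \eqref{sign0} and the sentence after it. By \eqref{step} with $\iota=1$, the function $z(\,\cdot-w)$ is therefore constant on $I$. Its value at the neighbor of $w$ is $i(w)$, by \eqref{nb}.
\end{proof}

\subsection{Proof of theorem \ref{graph}}

Suppose $v,w$ share a row. Any equilibrium $e$ strictly between them at $x=1$ belongs to that row, by \eqref{h1}. Along $X^j$, the index first increases strictly and then decreases strictly. Hence $i(e)>i(w)$, that is, $i(e)\geq i(v)$. Lemma \ref{row} gives
\[
z(e-v)=i(v)\neq i(w)=z(e-w).
\]
So blocking \eqref{block} does not occur, and $v\leadsto w$. Transposition settles the case of a shared column.

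Conversely, suppose $v\leadsto w$, and that $v,w$ share neither a row nor a column. Put $j=j(w)$ and $k=k(w)$. By lemma \ref{mono}, $j(v)>j$ and $k(v)>k$. Then \eqref{index} gives
\[
j+k\ \geq\ i(w)\ =\ i(v)-1\ \geq\ j(v)+k(v)-2\ \geq\ j+k.
\]
By \eqref{zi}, we conclude $z(v-w)=i(w)=j+k$. However, by \eqref{sign1} and \eqref{sign0}, the signs of $v-w$ at $x=0$ and $x=1$ have product $(-1)^{j+k+1}$. The number of sign changes therefore has the parity of $j+k+1$, a contradiction. \qed

\subsection{Proof of theorem \ref{ball}}

By \eqref{index} and theorem \ref{graph}, the edges of $\mathcal C_{rq}$ are
\begin{equation}\label{edges}
\begin{aligned}
B^j_k\ &\leadsto\ B^{j-1}_k,\ B^j_{k-1},\ A^j_k;\\
A^j_k\ &\leadsto\ A^{j-1}_k,\ A^j_{k-1},\ B^{j-2}_k,\ B^j_{k-2},
\end{aligned}
\end{equation}
as far as these labels denote vertices. The first line provides a directed path from $\mathcal O=B^r_q$ to every other equilibrium $w$. Hence all $W^u(w)$ lie in $\clos W^u(\mathcal O)$. So $\mathcal A_{rq}=\clos W^u(\mathcal O)$ is a Sturm ball of dimension $i(\mathcal O)=r+q$. \qed

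\subsection{Proof of theorem \ref{rev}}

Rotate the array by a half turn, and exchange the tags:
\begin{equation}\label{R}
\mathcal R:\qquad A^j_k\ \longleftrightarrow\ B^{r-j}_{q-k}.
\end{equation}
This exchanges $\star$ with $\mathcal O$. It therefore restricts to an involution of the equilibria on the boundary sphere. It maps rows to rows and columns to columns, and \eqref{index} gives $i(\mathcal Rv)=r+q-1-i(v)$. By theorem \ref{graph}, $\mathcal R$ reverses the edges of $\mathcal C_{rq}\setminus\mathcal O$. No edge enters $\mathcal O$, so directed paths between the other equilibria avoid $\mathcal O$, and are reversed as well. This proves \eqref{revrel}. \qed

\section{Discussion}\label{Dis}

A recursive proof has to follow the connection graph through a sequence of meanders. At each step, new equilibria may block old edges, emit new ones, or receive new ones. The proof above needs no suspensions, no insertions, and no base cases. It does not even need the Chafee-Infante graph as an input.

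The saving comes from \eqref{key}. That identity is checked on three types of arcs, whatever $r$ and $q$ are. With its transpose, it excludes every connection which would raise a column or a row, by comparison with just two equilibria, $B^0_q$ and $B^r_0$. The only other zero numbers which we compute lie within a single row.

The same argument describes all heteroclinic orbits, without reference to paths. For distinct equilibria, $v\leadsto w$ holds exactly if $j(v)-j(w)$ and $k(v)-k(w)$ are both nonnegative, with one further condition: if $v$ has tag $A$ and $w$ has tag $B$, then one of the two differences must be at least $2$. The edges \eqref{edges} provide the required paths. Conversely, lemma \ref{mono} gives nonnegativity. If the further condition fails, then either $i(v)\leq i(w)$, or both differences equal $1$ and theorem \ref{graph} excludes the connection.

As in \cite{one,two}, reversibility refers to the connection graph. Whether $\mathcal R$ extends to a time reversing orbit equivalence of the whole boundary sphere is asked in \cite[section 8.4]{one}. We do not address that question.

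\end{document}
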